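\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\Q{\mathbb Q}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dd}{\mathrm d}
\newcommand{\ds}{\mathbf d}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\renewcommand{\a}{\alpha}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cl}[1]{\overline{\R #1}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The speed of convergence in Kesten's theorem]{Stochastic recursions: the speed of convergence in Kesten's theorem}
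\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $R\stackrel{d}{=}AR+B$ in $\R^d$, where the invertible random matrix $A$ is either non-negative and primitive or strongly irreducible. We find the condition on $A$ which is necessary and sufficient for Kesten's tail asymptotics to hold, for all $B$ with enough moments, with a relative error $O(t^{-\delta})$. Either the spectral radius must fail to be multiplicative on the semigroup generated by $A$, or its logarithm must satisfy Cram\'er's condition. In particular, for $d\geq2$ the rate is always polynomial under the assumptions of Guivarc'h and Le Page, even if $A$ takes only two values. This answers their question. We also treat iterations close to affine ones, and obtain a three-term expansion of the tail when $B$ is regularly varying with Kesten's index.
\end{abstract}

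\maketitle

\section{Introduction}
\subsection{Results and motivation}
Take independent copies $(A_n,B_n)$ of a pair $(A,B)$ formed by a random $d\times d$ matrix and a random vector, and consider the recursion
\[
R_n=A_nR_{n-1}+B_n,\qquad n\geq1.
\]
When the products of the matrices contract and $B$ has a logarithmic moment, $R_n$ converges in law to the unique solution of
\begin{equation}\label{eq:R}
R\stackrel{d}{=}AR+B,\qquad R\mbox{ independent of }(A,B).
\end{equation}
Kesten's theorem \cite{Kes} and its extensions \cite{Gol,BDGHU,GL} give an index $\a>0$ for which $t^\a\P(|R|>t)$ and $t^\a\P(\ip uR>t)$ have limits as $t\to\infty$. We ask how fast these limits are approached.

On the line the known answers depend on the smoothness of the law of $\log|A|$. Goldie \cite{Gol} obtained an error $O(t^{-\delta})$ for spread-out laws. Damek and Ko\l{}odziejek \cite{DK} studied the borderline case in which the tail of $B$ also has index $\a$, and their second order result requires the distribution function of $\log A$ to be H\"older continuous. For matrices the question was raised by Guivarc'h and Le Page \cite[after Theorem C]{GL}. They pointed out its connection with a possible uniform spectral gap for the transfer operators on the line $\re z=\a$.

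We prove this spectral gap (Theorem \ref{gap}) and use it to decide when the rate is polynomial (Theorem \ref{main}). It turns out that smoothness matters only if the recursion is essentially scalar. In all other cases the rate is polynomial for algebraic reasons. The same method gives the regime of \cite{DK} in every dimension, with one more term than was known for $d=1$ (Theorem \ref{ifs}).

\subsection{Perpetuities}
The solution of \eqref{eq:R} is called a perpetuity. Put
\[
\Pi_n=A_n\cdots A_1,\qquad k(s)=\lim_{n\to\infty}(\E\|\Pi_n\|^s)^{1/n},\qquad N(g)=\|g\|\,\|g^{-1}\|,
\]
with $\Pi_0=I$, and let $\varrho(g)$ be the spectral radius of $g$. Let $\Gamma$ be the semigroup generated by the support of the law of $A$ in $GL_d(\R)$. It is \emph{strongly irreducible} if it preserves no finite union of non-zero proper subspaces; for $d=1$ this always holds. A matrix is \emph{proximal} if it has an algebraically simple eigenvalue whose modulus exceeds that of all the others. Our assumptions are:
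\begin{itemize}
\item[(A-1)] there are $\a,\eta>0$ such that $k(\a)=1$, $k(s)<1$ for $0<s<\a$, and $\E\|A\|^{\a+\eta}<\infty$;
\item[(A-2)] $A$ is a.s.\ invertible and $\E\|A\|^\a N(A)^\eta<\infty$;
\item[(A-3)] either $A$ has non-negative entries and some element of $\Gamma$ has only positive entries, or $\Gamma$ is strongly irreducible.
\end{itemize}

We measure the size of $R$ by a \emph{gauge}. If $\Gamma$ contains a proximal matrix, this means any Lipschitz function $\varphi\colon\R^d\to[0,\infty)$ with $\varphi(tv)=t\varphi(v)$ for $t>0$. Examples are all norms, $\ip uv_+$ and $\min_i(v_i)_+$. This case includes the non-negative matrices of (A-3) and $d=1$. If $\Gamma$ contains no proximal matrix, a gauge will mean an \emph{adapted} norm, that is, a Euclidean norm for which the Zariski closure of $\Gamma$ is closed under taking adjoints. Every irreducible $\Gamma$ has an adapted norm by Mostow's theorem \cite{Mos}.

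Recall that the law of $Y$ is \emph{strongly non-lattice} if $\limsup_{|b|\to\infty}|\E e^{ibY}|<1$. The condition that decides the rate is
\begin{itemize}
\item[(C)] $\varrho(gg')\neq\varrho(g)\varrho(g')$ for some $g,g'\in\Gamma$, or the law of $\log\varrho(A)$ is strongly non-lattice.
\end{itemize}

\begin{theorem}\label{main}
Suppose that {\rm(A-1)--(A-3)} hold.
\begin{itemize}
\item[\rm(i)] Assume {\rm(C)} and
\begin{itemize}
\item[\rm(B-1)] $\E|B|^{\a+\eta}<\infty$.
\end{itemize}
Then there is $\delta>0$ such that for every gauge $\varphi$,
\begin{equation}\label{eq:main}
t^\a\,\P(\varphi(R)>t)=c_\varphi+O(t^{-\delta}),\qquad t\to\infty.
\end{equation}
Here $c_\varphi=\E[h(AR+B)-h(AR)]$ with
\begin{equation}\label{eq:h}
h(v)=\lim_{s\uparrow\a}\frac{\a-s}{\a}\sum_{n\geq0}\E\,\varphi(\Pi_nv)^s.
\end{equation}
If $\Gamma$ is strongly irreducible, $\varphi$ is a norm and $R$ is not constant, then $c_\varphi>0$.
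\item[\rm(ii)] If {\rm(C)} fails, then there are a gauge $\varphi$ and a two-valued $B$, independent of $A$, for which \eqref{eq:main} is false whatever $c_\varphi$ and $\delta>0$ are chosen.
\end{itemize}
\end{theorem}

For non-negative $A$ and $B$, positivity of the constant is part of Kesten's theorem. For strongly irreducible $\Gamma$, we show in Section \ref{sec:general} that the spectral radius is multiplicative only when $\Gamma$ consists of similarities. Hence we have

\begin{corollary}\label{cor}
Assume {\rm(A-1)}, {\rm(A-2)} and {\rm(B-1)}. If $\Gamma$ is strongly irreducible and does not consist of similarities of any Euclidean norm, then \eqref{eq:main} holds. In particular, it holds when $d\geq2$ and $\Gamma$ is strongly irreducible and contains a proximal matrix.
\end{corollary}

The last sentence assumes no more than \cite[Theorem C]{GL}, where convergence is proved without a rate. By contrast, for $d=1$ condition (C) fails for every discrete $A$.

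Our method gives no useful numerical value of $\delta$. We do not treat general singular matrices, nor directional tails in the absence of a proximal matrix.

\subsection{Previous results on the speed of convergence}
A general account of \eqref{eq:R} is given in \cite{BDM}. After Goldie's work, Buraczewski, Damek and Przebinda \cite{BDP} obtained an error $O((\log t)^{-\sigma})$ for similarities, under a Diophantine condition. We know of no earlier rate in the generality of \cite{Kes} or \cite{GL}.

The closest results concern the transfer operators $P_z$ of Section \ref{sec:renewal} near the line $\re z=0$, which governs typical products. Boyer \cite{Boy} bounded the resolvent polynomially on that line and deduced a logarithmic rate in the renewal theorem in $\R^d$. Li \cite{Li} proved a uniform spectral gap for small $|\re z|$, for Zariski dense measures on split semisimple groups, by means of sum-product estimates. That a finitely supported law on matrices can have an exponential remainder in the renewal theorem is his discovery. The tail of $R$ is produced by exponentially rare products and depends on the line $\re z=\a$, which these results do not reach.

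Our proof of the gap uses neither sum-product estimates nor a splitting assumption. It follows Dolgopyat's idea \cite{Dol} of dominating the iterates of an oscillating operator by a decaying sequence of positive functions. The usual form of that argument needs a doubling measure and uniform contraction, and we have neither. (For overlapping conformal contractions of the line, see \cite{ARW}.) We use instead a counting argument in the manner of Erd\H{o}s \cite{Erd} and Kahane \cite{Kah}, together with the H\"older regularity of the tilted stationary measure proved by Xiao, Grama and Liu \cite{XGL}. A related use of sparse exceptional sets is made in \cite{BKS}. The passage from operators to tails through the Mellin transform goes back to \cite{CLNP}; see also the appendix of \cite{GL}.

\subsection{Lipschitz iterations and heavy-tailed $B$}
Let $\Psi$ be a random Lipschitz map of $\R^d$ such that
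\begin{equation}\label{eq:Psi}
\sup_x|\Psi(x)-Ax-B|\leq\Theta\quad\mbox{a.s.},\qquad \E\Theta^{\a+\eta}<\infty.
\end{equation}
Let $X$ be any solution of $X\stackrel{d}{=}\Psi(X)$ which is independent of $(\Psi,A,B,\Theta)$. Besides (B-1) we consider the assumption
\begin{itemize}
\item[(B-2)] $L(t)=t^\a\P(|B|>t)$ is slowly varying, and $\P(B/t\in\cdot)/\P(|B|>t)$ converges weakly, outside every ball centred at $0$, to a measure $\lambda$.
\end{itemize}
In polar coordinates $\lambda=\sigma\otimes\a s^{-\a-1}\dd s$, where $\sigma$ is a probability measure on the unit sphere $\Sp$. Define
\[
U(v)=\sum_{n\geq0}\P(\varphi(\Pi_nv)>1).
\]

\begin{theorem}\label{ifs}
Suppose that {\rm(A-1)--(A-3)}, {\rm(C)} and \eqref{eq:Psi} hold, and let $\varphi$ be a gauge.
\begin{itemize}
\item[\rm(i)] Under {\rm(B-1)} there is $\delta>0$, independent of $\varphi$, such that
\[
t^\a\,\P(\varphi(X)>t)=\E[h(\Psi(X))-h(AX)]+O(t^{-\delta}).
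\]
\item[\rm(ii)] Under {\rm(B-2)},
\begin{equation}\label{eq:three}
t^\a\,\P(\varphi(X)>t)=\E\big[h(B)\Ind_{|B|\leq t}\big]+c_0+(c_1+o(1))L(t),
\end{equation}
where
\[
c_0=\E[h(\Psi(X))-h(AX)-h(B)],\qquad c_1=\int\big(U(v)-h(v)\Ind_{|v|\leq1}\big)\lambda(\dd v).
\]
\end{itemize}
\end{theorem}

If $\widetilde L(t)=\int_0^tL(s)s^{-1}\dd s$ is unbounded, the right-hand side of \eqref{eq:three} is $(\a\sigma(h)+o(1))\widetilde L(t)$. For $d=1$ this is the asymptotics found in \cite{DK}. It lies between Kesten's theorem and the theorem of Grincevi\v cius and Grey \cite{Gri,Gre}, in which $k(\a)<1$. Remark \ref{rem:one} compares the lower order terms with those of \cite{DK}.

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects auxiliary facts. The spectral gap is stated in Section \ref{sec:renewal}, where we use it to solve a Poisson equation. Section \ref{sec:tails} derives the tail expansions from that equation. In Section \ref{sec:general} we reduce non-negative and non-proximal matrices to the strongly irreducible proximal case, and prove the necessity of (C). The spectral gap is proved in Section \ref{sec:proof}.

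\section{Preliminaries}\label{sec:prelim}
Throughout, (A-1) is in force. The constants $C,c>0$ and $\theta\in(0,1)$ may change from line to line. For complex $z$ we write $p=\re z$.

\subsection{Homogeneous functions}
For a function $F$ on $\R^d$ let $PF(v)=\E F(Av)$. A family $F=(F_z)$ of functions on $\R^d$, indexed by a strip $|p-\a|<\delta$ with $\delta\leq\min\{\a,\eta\}/2$, is called \emph{admissible} if $F_z(tv)=t^zF_z(v)$ for $t>0$, each $z\mapsto F_z(v)$ is holomorphic, and
\begin{equation}\label{eq:adm}
|F_z(u)-F_z(v)|\leq C(1+|z|)^m|u-v|^\g\max\{|u|,|v|\}^{p-\g}
\end{equation}
for some $C$, some integer $m\geq0$ and some $0<\g\leq\min\{1,\a\}/4$. Both $\g$ and $\delta$ may be decreased, and we do so without comment.

By homogeneity, $F_z(0)=0$, and \eqref{eq:adm} says that the $\g$-H\"older constant of $F_z$ on the unit ball is at most $C(1+|z|)^m$. If $f\in C^\g(\Sp)$, then $|v|^zf(v/|v|)$ satisfies \eqref{eq:adm} with $m=1$ and a constant proportional to the H\"older norm $\|f\|_\g$. For every gauge, $(\varphi^z)$ is admissible. If $F$ is admissible, so is $P^nF$, with $C$ replaced by $C\,\E\|\Pi_n\|^p$.

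\subsection{A Tauberian lemma}
The following form of the standard smoothing argument compares two monotone functions.

\begin{lemma}\label{taub}
Let $T_1,T_2\geq0$ be non-increasing on $(0,\infty)$, and let $M_j(z)=z\int_0^\infty t^{z-1}T_j(t)\dd t$ converge for $\a-\delta<p<\a$. Suppose that $(\a-z)(M_1(z)-M_2(z))$ extends to a holomorphic function $D$ on $|p-\a|<\delta$ with $|D(z)|\leq C(1+|z|)^m$. Put $\delta'=\delta/(2m+2)$ and $\eps=t^{-\delta'}$. Then for $t\geq1$,
\[
T_2(te^{2\eps})-C't^{-\a-\delta'}\leq T_1(t)-\frac{D(\a)}{\a}t^{-\a}\leq T_2(te^{-2\eps})+C't^{-\a-\delta'},
\]
where $C'$ depends only on $C,m,\a,\delta$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth probability density supported in $[-1,1]$. Put $\hat\chi(z)=\int e^{zu}\chi(u)\dd u$ and $T_j^\eps(s)=\int T_j(se^{-\eps u})\chi(u)\dd u$. Mellin inversion gives
\[
T_1^\eps(s)-T_2^\eps(s)=\frac1{2\pi i}\int_{p=\a-\delta/2}\frac{D(z)\hat\chi(\eps z)}{z(\a-z)}s^{-z}\dd z.
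\]
Since $|\hat\chi(\eps z)|=O((\eps|z|)^{-m})$ in the strip, we may move the line to $p=\a+\delta/2$. The result is
\[
T_1^\eps(s)-T_2^\eps(s)=\a^{-1}D(\a)\hat\chi(\eps\a)s^{-\a}+O(\eps^{-m}s^{-\a-\delta/2}).
\]
Take $s=te^{\pm\eps}$ and use $T_j(se^\eps)\leq T_j^\eps(s)\leq T_j(se^{-\eps})$ and $\hat\chi(\eps\a)=1+O(\eps)$.
\end{proof}

\subsection{Irreducible matrices}\label{sec:irr}
Suppose that $A$ is invertible and $\Gamma$ is irreducible. The Schauder--Tychonoff theorem gives a symmetric probability measure $\nu^*$ on $\Sp$ and a number $k_*>0$ such that
\begin{equation}\label{eq:nustar}
\int\E F(A^Ty)\,\nu^*(\dd y)=k_*\int F\,\dd\nu^*
\end{equation}
for all continuous $F$ homogeneous of degree $\a$. The function
\[
e(v)=\int|\ip vy|^\a\nu^*(\dd y)
\]
satisfies $Pe=k_*e$. Its zero set is a proper invariant subspace, so $e(v)\asymp|v|^\a$. It follows that $\E\|\Pi_n\|^\a\asymp k_*^n$. Thus $k_*=1$ and $\E\|\Pi_n\|^\a$ is bounded.

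If $V$ is a quotient of two $\Gamma$-invariant subspaces, $g_V$ denotes the map induced by $g$ on $V$. The next lemma rests on the quasi-multiplicativity of the norm on irreducible semigroups, as used by Feng \cite{Feng}. In it, $\Gamma$ need not be irreducible on $\R^d$.

\begin{lemma}\label{pressure}
Let $A$ be invertible. Suppose that $\Gamma$ acts irreducibly on $V$ and that $\|g_V\|\geq c\|g\|$ on $\Gamma$. Let $\omega$ be a continuous submultiplicative function on $\Gamma$ such that $0\leq\omega(g)\leq\|g\|$ and $\inf_\Gamma\omega(g)/\|g\|=0$. Then $\E\,\omega(\Pi_n)^\a\leq C\theta^n$.
\end{lemma}

\begin{proof}
Construct $e$ on $V$ and let $(u_i)$ be a basis of $V$. Then $Y_n=\sum_ie((\Pi_n)_Vu_i)$ is a martingale comparable with $\|\Pi_n\|^\a$. Let $\Q$ be the measure on sequences of matrices with density $Y_n/Y_0$ on $\sigma(A_1,\dots,A_n)$.

For non-zero endomorphisms $M,M'$ of $V$ there is $u\in\Gamma$ with $Mu_VM'\neq0$. By compactness there is a finite $\Gamma_0\subset\Gamma$ such that
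\[
\max_{u\in\Gamma_0}\|wug\|\geq c\|w\|\|g\|,\qquad w,g\in\Gamma.
\]
Given $\eps>0$, choose $w$ with $\omega(w)\leq\eps\|w\|$. For each $g$ and the corresponding $u$, all $g'\in\Gamma$ in a fixed small neighbourhood of $wu$ satisfy
\[
\|g'g\|\geq \tfrac c2\|w\|\|g\|,\qquad \omega(g'g)\leq C_0\eps\|g'g\|,
\]
with $C_0$ independent of $\eps$. Let $\tau$ be the first $n$ with $\omega(\Pi_n)\leq C_0\eps\|\Pi_n\|$. The two inequalities show that, whatever the past, $\tau$ occurs within a bounded number of further steps with $\Q$-probability bounded below. So $\Q(\tau>n)\to0$. Using submultiplicativity after time $\tau$ and the boundedness of $\E\|\Pi_j\|^\a$, we get
\[
\E\,\omega(\Pi_n)^\a\leq C\,\E[\omega(\Pi_\tau)^\a\Ind_{\tau\leq n}]+\E[\|\Pi_n\|^\a\Ind_{\tau>n}]\leq C\eps^\a+C\,\Q(\tau>n).
\]
Hence the submultiplicative sequence $\E\,\omega(\Pi_n)^\a$ tends to zero, and so it decays exponentially.
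\end{proof}

\section{Spectral gap and renewal theorem}\label{sec:renewal}
Write $g\cdot x=gx/|gx|$. The action of $P$ on functions homogeneous of degree $z$ is described by
\[
P_zf(x)=\E\big[|Ax|^zf(A\cdot x)\big],\qquad x\in\Sp.
\]
By the remarks after \eqref{eq:adm}, for $\g<p<\a+\eta$ we have
\begin{equation}\label{eq:trivial}
\|P_z^n\|_{C^\g(\Sp)}\leq C(1+|z|)\,\E\|\Pi_n\|^p .
\end{equation}
A locally bounded family in $C^\g(\Sp)$ which is holomorphic at each point of $\Sp$ is holomorphic in norm, by Cauchy's estimates. In the same way $P_z$ is holomorphic in operator norm.

\begin{theorem}\label{gap}
Assume {\rm(A-1)} and {\rm(A-2)}. Suppose that $d\geq2$ and that $\Gamma$ is strongly irreducible and contains a proximal matrix. Then for every sufficiently small $\g>0$ there are $\delta,b_0,C>0$ and $\theta<1$ such that
\[
\|P_z^n\|_{C^\g(\Sp)}\leq C|z|\,\theta^n,\qquad n\geq0,\quad|p-\a|\leq\delta,\quad|\im z|\geq b_0.
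\]
Moreover, for every real $b$ the essential spectral radius of $P_{\a+ib}$ is less than $1$.
\end{theorem}

The proof is given in Section \ref{sec:proof}. Call an admissible family $F$ \emph{solvable} if there is an admissible $W$ such that
\begin{equation}\label{eq:poisson}
W_z-PW_z=(\a-z)F_z
\end{equation}
in a strip around $p=\a$. In all the constructions below, the exponents $\g,\delta,m$ of $W$ depend only on those of $F$ and on the law of $A$.

\begin{proposition}\label{basic}
Every admissible family is solvable in each of the following cases:
\begin{itemize}
\item[\rm(a)] the assumptions of Theorem \ref{gap} hold;
\item[\rm(b)] $d=1$, {\rm(A-1)} holds, and the law of $\log|A|$ given $A\neq0$ is strongly non-lattice.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to show that $(\a-z)(I-P_z)^{-1}$ is holomorphic and polynomially bounded in a strip. We then apply it to $F_z|_\Sp$ and extend homogeneously.

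(a) For $|\im z|\geq b_0$ this follows from Theorem \ref{gap}. On the line $p=\a$, and hence near it, $I-P_z$ is Fredholm of index zero.

Suppose that $P_{\a+ib}(ef)=ef$ with $b\neq0$ and $\|f\|_\infty=|f(x)|=1$. Then
\[
f(x)=\E\Big[\frac{e(\Pi_nx)}{e(x)}\,|\Pi_nx|^{ib}f(\Pi_n\cdot x)\Big].
\]
The weight has mean one, so $|\Pi_nx|^{ib}f(\Pi_n\cdot x)=f(x)$ a.s. Taking powers gives $|P^n_{\a+ijb}(ef^j)(x)|=e(x)$ for all $j,n\geq1$. For large $j$ this contradicts Theorem \ref{gap}. Hence $I-P_{\a+ib}$ is invertible for $b\neq0$.

For real $s<\a$ close to $\a$, the operator $I-P_s$ is injective because $k(s)<1$, and so it is invertible. By the analytic Fredholm theorem, $(I-P_z)^{-1}$ is meromorphic near $\a$. H\"older's inequality between the exponents $\a/2$ and $\a$ gives $\E\|\Pi_n\|^s\leq C\theta^{(\a-s)n}$. Thus $\|(I-P_s)^{-1}f\|_\infty\leq C\|f\|_\infty/(\a-s)$, and the pole is simple. Compactness of the segment $p=\a$, $|\im z|\leq b_0$ completes the proof.

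(b) On even and odd functions $P_z$ is multiplication by $m_+(z)=\E|A|^z$ and by $m_-(z)=\E\sgn(A)|A|^z$, respectively. If $m_\pm(\a+ib_n)\to1$, then $|A|^{2ib_n}\to1$ in probability on $\{A\neq0\}$. The assumption excludes this when $|b_n|\to\infty$. Passing to multiples, it also excludes $m_\pm(\a+ib)=1$ for $b\neq0$. The derivatives $m_\pm'$ are bounded in a strip, $m_+'(\a)>0$ by convexity, and $m_-(\a)=1$ only if $m_-=m_+$. The claim follows.
\end{proof}

\begin{theorem}\label{renewal}
Assume {\rm(A-1)--(A-3)} and {\rm(C)}. Then $(\varphi^z)$ is solvable for every gauge $\varphi$. The limit \eqref{eq:h} exists and equals $W_\a/\a$, and for some $\delta>0$,
\begin{equation}\label{eq:renewal}
U(v)=h(v)+O(|v|^{\a+\delta}),\qquad|v|\leq1.
\end{equation}
\end{theorem}

\begin{proof}
Solvability is deduced from Proposition \ref{basic} in Section \ref{sec:general}. For $p<\a$ we have $P^nW_z\to0$, so \eqref{eq:poisson} gives
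\begin{equation}\label{eq:series}
\frac{W_z(v)}{\a-z}=\sum_{n\geq0}\E\,\varphi(\Pi_nv)^z=z\int_0^\infty t^{z-1}U(v/t)\dd t.
\end{equation}
This identifies $h$. For \eqref{eq:renewal}, apply Lemma \ref{taub} with $T_1(t)=U(x/t)$, $x\in\Sp$, and $T_2=0$.
\end{proof}

\section{Perpetuities and Lipschitz iterations}\label{sec:tails}
\subsection{The polynomial remainder}
We begin with an estimate which serves for both parts of Theorem \ref{ifs}. Assume for now only that $\E|B|^s<\infty$ for all $0<s<\a$.

The same moments of $X$ are then finite. Indeed, the stationary chain $X_n=\Psi_n(X_{n-1})$ satisfies
\[
|X_n|\leq\|\Pi_n\||X_0|+\sum_{j=1}^n\|A_n\cdots A_{j+1}\|(|B_j|+\Theta_j).
\]
The first term tends to zero in probability, and the $s$-th moment of the sum is bounded.

Let $W$ solve \eqref{eq:poisson} for $F_z=\varphi^z$, and put
\[
T_1(t)=\P(\varphi(X)>t),\qquad T_2(t)=\E\,U(B/t).
\]
For $p<\a$ we have $(\a-z)M_1(z)=\E W_z(X)-\E W_z(AX)$. By \eqref{eq:series}, $(\a-z)M_2(z)=\E W_z(B)$. Hence $(\a-z)(M_1(z)-M_2(z))$ equals
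\[
D(z)=\E\big[W_z(\Psi(X))-W_z(AX)-W_z(B)\big].
\]
We estimate this difference as in \cite{DK}. By \eqref{eq:adm}, its integrand is at most $C(1+|z|)^m$ times
\[
|AX|^\g|B|^{p-\g}+|AX|^{p-\g}|B|^\g+\Theta^\g(|AX|+|B|+\Theta)^{p-\g}.
\]
In the first two terms, $X$ is independent of $(A,B)$ and, for $p$ close to $\a$, appears with an exponent less than $\a$. Once $X$ is integrated out of these two, each of the three terms is a product of two positive powers whose exponents add up to $p$. One is a power of $\|A\|$ or $\Theta$, which have a moment of order $\a+\eta$. The other is a power of a variable with all moments of order less than $\a$. By H\"older's inequality the expectations are bounded for $p$ in a neighbourhood of $\a$.

So $D$ is holomorphic and polynomially bounded in a strip, and $D(\a)/\a=c_0$. Lemma \ref{taub} gives $\delta>0$ such that, with $\eps=t^{-\delta}$,
\begin{equation}\label{eq:sandwich}
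T_2(te^{2\eps})-Ct^{-\a-\delta}\leq\P(\varphi(X)>t)-c_0t^{-\a}\leq T_2(te^{-2\eps})+Ct^{-\a-\delta}.
\end{equation}

\begin{proof}[Proof of Theorems \ref{ifs}{\rm(i)} and \ref{main}{\rm(i)}]
Under (B-1), replace $(B,\Theta)$ by $(0,|B|+\Theta)$ in \eqref{eq:Psi}. Then $T_2=0$, and \eqref{eq:sandwich} is the required expansion.

It remains to prove positivity. If $\varphi$ is a norm and $c_\varphi=0$, then $\E|R|^s<\infty$ for some $s\in(\a,\a+\eta)$. Start the recursion from two independent copies $R',R''$ of $R$, using the same $(A_n,B_n)$. This shows that $\E|\Pi_n(R'-R'')|^s$ is bounded in $n$. If $R$ is not constant and $\Gamma$ is irreducible, then
\[
\sum_{0\leq j<d}\E|M\Pi_j(R'-R'')|^s\geq c\|M\|^s
\]
for all matrices $M$, because the left-hand side is continuous, homogeneous and vanishes only at $M=0$. Hence $\E\|\Pi_n\|^s$ is bounded. But $k(s)>1$ by (A-1) and the convexity of $\log k$, a contradiction.
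\end{proof}

\subsection{Regularly varying $B$}
\begin{proof}[Proof of Theorem \ref{ifs}{\rm(ii)}]
Let $u(v)=U(v)-h(v)\Ind_{|v|\leq1}$ and $I(t)=\E[h(B)\Ind_{|B|\leq t}]$. Then $t^\a T_2(t)=I(t)+t^\a\E u(B/t)$. By \eqref{eq:renewal} and Markov's inequality,
\[
|u(v)|\leq C\min\{|v|^{\a+\delta},|v|^{\a/2}\}.
\]
The function $U$ is continuous at $v$ unless $\P(\varphi(\Pi_nv)=1)>0$ for some $n$. Each ray contains only countably many such $v$, so $u$ is continuous $\lambda$-a.e. We apply (B-2) on $\{s\leq|v|\leq1/s\}$. By Karamata's theorem \cite{BGT}, the rest of $\R^d$ contributes $O(s^\delta+s^{\a/2})$ to the limit of $\E u(B/t)/\P(|B|>t)$. Letting $s\to0$ we obtain
\[
t^\a T_2(t)=I(t)+(c_1+o(1))L(t).
\]
For $t'=te^{\pm2\eps}$ we have $L(t')\sim L(t)$ and
\[
|I(t')-I(t)|\leq Ct^\a\big|\P(|B|>t')-\P(|B|>t)\big|=o(L(t)).
\]
Also $(t/t')^\a=1+O(t^{-\delta})$, while $I(t)$ and $1/L(t)$ are $O(t^s)$ for every $s>0$. Now \eqref{eq:three} follows from \eqref{eq:sandwich}.
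\end{proof}

\begin{remark}\label{rem:one}
Let $d=1$, $A\geq0$ and $\varphi(v)=v_+$. Assume the hypotheses of Proposition \ref{basic}(b), which allow $A$ to vanish. Since $U$ and $h$ vanish on the negative half-line, the proof needs only that $L(t)=t^\a\P(B>t)$ be slowly varying and that $\E|B|^s<\infty$ for $0<s<\a$. Put $m_j=\E A^\a\log^jA$. Then $h(v)=v_+^\a/(\a m_1)$, $I(t)=(\a\widetilde L(t)-L(t))/(\a m_1)$ and
\[
c_1=\a\lim_{s\uparrow\a}\Big(\frac1{s(1-\E A^s)}-\frac1{\a m_1(\a-s)}\Big)=\frac1{\a m_1}+\frac{m_2}{2m_1^2}.
\]
Therefore
\[
t^\a\P(R>t)=\frac{\widetilde L(t)}{m_1}+\frac{\E[(AR+B)_+^\a-(AR)_+^\a-B_+^\a]}{\a m_1}+\Big(\frac{m_2}{2m_1^2}+o(1)\Big)L(t).
\]
In \cite{DK} the last term is $O(L(t))+o(1)$, under an additional H\"older condition on the law of $\log A$ and a higher moment of $A$.
\end{remark}

\section{Perpetuities with general $A$}\label{sec:general}
Here we prove the solvability asserted in Theorem \ref{renewal}, and then the necessity of (C). We assume (A-1) and (A-2) throughout.

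\subsection{Reduction to a dominant block}
Let $V_0\subset V_1$ be $\Gamma$-invariant subspaces, let $V=V_1/V_0$, and put
\begin{equation}\label{eq:omega}
\omega(g)=\max\{\|g_{V_0}\|,\|g_{\R^d/V_1}\|\}.
\end{equation}

\begin{lemma}\label{lift}
If $\E\,\omega(\Pi_n)^\a\leq C\theta^n$ and every admissible family on $V$ is solvable for $A_V$, then every admissible family on $\R^d$ is solvable for $A$.
\end{lemma}

\begin{proof}
Suppose that admissible families $F^{(n)}$, defined on a common strip, have on the unit ball suprema and $\g$-H\"older constants bounded respectively by
\begin{equation}\label{eq:twobounds}
C(1+|z|)^m\,\E\big[\omega(\Pi_n)^\g\|\Pi_n\|^{p-\g}\big]\quad\mbox{and}\quad C(1+|z|)^m\,\E\|\Pi_n\|^p.
\end{equation}
Then $\sum_nF^{(n)}$ is admissible. Indeed, $k$ is continuous at $\a$. So in a narrow strip the first expectation decays at a fixed exponential rate, by H\"older's inequality, and the second grows at an arbitrarily small rate. The $\g/2$-H\"older constant is at most twice the geometric mean of the two bounds, and is therefore summable.

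Let $F$ be admissible. We first solve \eqref{eq:poisson} on $V_1$. Let $J$ be composition with the orthogonal projection of $V_1$ onto $V_1\cap V_0^\perp$. Its range consists of the functions that factor through $V$. This range is $P$-invariant, so $(I-J)PJ=0$. The families $F^{(n)}=(I-J)P^nF$ satisfy \eqref{eq:twobounds}, and $PF^{(n)}=F^{(n+1)}+JPF^{(n)}$. Hence $T=\sum_{n\geq0}F^{(n)}$ is admissible and
\[
T-PT=F-J(F+PT).
\]
By assumption $J(F+PT)$ is solvable, with solution $W'$ say. Then $W''=(\a-z)T+W'$ solves \eqref{eq:poisson} on $V_1$.

Extend $W''$ to $\R^d$ by composing it with the orthogonal projection onto $V_1$. The admissible family $F'=(\a-z)F-(W''-PW'')$ vanishes on $V_1$. The distance from $\Pi_nv$ to $V_1$ is at most $\omega(\Pi_n)|v|$, so the families $P^nF'$ satisfy \eqref{eq:twobounds}. Thus $W=W''+\sum_{n\geq0}P^nF'$ is a solution on $\R^d$.
\end{proof}

Write $\cl\Gamma$ for the closure of the set of real multiples of elements of $\Gamma$. Say that $\Gamma'\subset\Gamma$ has \emph{finite index} if it is the kernel of a homomorphism from $\Gamma$ to a finite group.

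\begin{lemma}\label{block}
Let $w\in\Gamma$ be proximal with dominant eigenvalue $\lambda_w$, and let $p_w=\lim_n\lambda_w^{-n}w^n$. Suppose that
\begin{itemize}
\item[$(*)$] for every non-zero $M\in\cl\Gamma$ and every $\Gamma'$ of finite index there are $u,u'\in\Gamma'$ with $p_wuMu'p_w\neq0$.
\end{itemize}
Then there are invariant subspaces $V_0\subset V_1$ such that the action on $V=V_1/V_0$ is strongly irreducible, $w_V$ is proximal and $\|g_V\|\asymp\|g\|$ on $\Gamma$. We have $\dim V=1$ if and only if $\varrho$ is multiplicative on $\Gamma$. If {\rm(C)} holds, every admissible family is solvable.
\end{lemma}

\begin{proof}
Take a maximal chain of invariant subspaces. The eigenvalue $\lambda_w$ occurs in exactly one of its irreducible quotients, which we call $V=V_1/V_0$. On $V$ the projection $p_w$ has the form $v\mapsto l(v)r$ with $l(r)=1$. Since $p_w$ has rank one,
\[
p_wMp_w=l(M_Vr)\,p_w,\qquad M\in\cl\Gamma.
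\]
By $(*)$, $M_V\neq0$ whenever $M\neq0$. Compactness gives $\|g_V\|\asymp\|g\|$. In particular $\varrho(g_V)=\varrho(g)$, and $A_V$ satisfies (A-1) and (A-2).

Suppose that $\Gamma$ permutes transitively a finite family of non-zero proper subspaces of $V$, and let $\Gamma'$ be the kernel of this action. Each member is invariant under a power of $w$, hence under $p_w$. The members span $V$, so one of them, say $Y$, contains $r$. Given $g\in\Gamma$, take $u,u'$ as in $(*)$ with $M=g$. Then $p_wugu'r$ is a non-zero multiple of $r$ lying in $gY$. So the intersection of the family contains $r$, contrary to irreducibility. Thus the action on $V$ is strongly irreducible.

If $\dim V=1$, then $\varrho(g)=|g_V|$ is multiplicative. Conversely, if $\varrho$ is multiplicative, then
\begin{equation}\label{eq:mult}
|l(g_Vr)|=\varrho(p_wg)=\lim_n|\lambda_w|^{-n}\varrho(w^ng)=\varrho(g).
\end{equation}
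Hence the vectors $g'_Vr/\varrho(g')$, $g'\in\Gamma$, give each form $l\circ g_V$ one of the two values $\pm\varrho(g)$. These forms span $V^*$, so there are finitely many such vectors. Strong irreducibility forces $\dim V=1$.

Finally, $\omega(w^n)/\|w^n\|\to0$ for the function \eqref{eq:omega}, so Lemma \ref{pressure} applies to it. Under (C), $A_V$ falls into case (a) or (b) of Proposition \ref{basic}. Lemma \ref{lift} gives the last assertion.
\end{proof}

\subsection{Non-negative and non-proximal matrices}\label{sec:cases}
If $\Gamma$ is strongly irreducible and contains a proximal matrix, solvability is Proposition \ref{basic}. In the non-negative case take $w$ with positive entries. By Perron's theorem $w$ is proximal and $p_w$ has positive entries. So $(*)$ holds with $u=u'$ a power of $w$, and Lemma \ref{block} applies.

Now let $\Gamma$ be any strongly irreducible semigroup, let $G$ be its Zariski closure, and let the norm be adapted, so that $G^T=G$. We let $G$ act on symmetric matrices by $\tau(g)Y=gYg^T$, and restrict this action to
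\[
E=\operatorname{span}\{gg^T:g\in G\}.
\]
For the scalar product $\tr(YY')$ the adjoint of $\tau(g)$ is $\tau(g^T)$. Thus orthogonal complements of invariant subspaces are invariant, and the orthogonal projection $p_E$ onto $E$ commutes with the action. Since $I\in E$, we have $\|\tau(M)\|\asymp\|M\|^2$ on $\cl G$. Hence $\tau(A)$ satisfies (A-1) and (A-2) with $\a/2$ and $\eta/2$, and $\varrho(\tau(g))=\varrho(g)^2$.

We check that Lemma \ref{block} applies to $\tau(\Gamma)$. By a theorem of Gol'dsheid and Margulis \cite{GM}, see also \cite[Lemma 6.23]{BQ}, the least rank $r_0$ of a non-zero element is the same for $\cl\Gamma$ and $\cl G$. Take $M\in\cl\Gamma$ of rank $r_0$. Multiplying it by an element of $\Gamma$, we may assume that $M^2\neq0$. For $g\in G$, the matrix $Mgg^TM^T\in\cl G$ is positive semidefinite and has the same range as $M$. Its normalized powers converge to the projection onto its top eigenspace, which must have rank $r_0$. So all these matrices are multiples of the orthogonal projection onto the range of $M$. Thus $\tau(M)$ has rank one on $E$, and $\tau(M)^2\neq0$. Matrices close to $\tau(M)$ are proximal, so some $\tau(w)$, $w\in\Gamma$, is proximal.

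Every non-zero element of $\cl{\tau(\Gamma)}$, including $p_{\tau(w)}$, is $\pm\tau(M')$ for a non-zero $M'\in\cl\Gamma$. A subsemigroup of finite index in $\Gamma$ is irreducible on $\R^d$, since a subspace invariant under it has a finite $\Gamma$-orbit. This gives $(*)$.

Under (C), Lemma \ref{block} therefore provides an admissible family $W'$ on $E$ with
\[
W'_\zeta(Y)-\E W'_\zeta(\tau(A)Y)=(\a/2-\zeta)|\tr Y|^\zeta.
\]
Since $\tr p_E(vv^T)=|v|^2$, the family $W_z(v)=2W'_{z/2}(p_E(vv^T))$ is admissible and solves \eqref{eq:poisson} for $F_z(v)=|v|^z$. This completes the proof of Theorem \ref{renewal}.

\begin{proof}[Proof of Corollary \ref{cor}]
Keep the above notation and suppose that $\varrho$ is multiplicative. The block $V$ of $E$ is then one-dimensional. So there is $Y_0\neq0$ with $gY_0g^T=\pm\varrho(g)^2Y_0$ on $\Gamma$, and $\|g\|\asymp\varrho(g)$. The range of $Y_0$ is invariant, so $Y_0$ is invertible and $|\det g|=\varrho(g)^d\geq c\|g\|^d$. Hence $r_0=d$, and every $gg^T$ is scalar. Thus $\Gamma$ consists of similarities of the adapted norm. Outside this case (C) holds.
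\end{proof}

\subsection{Necessity of (C)}
\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Let $\xi$ be independent of $A$, with $\P(\xi=1)=1-\P(\xi=0)=q$. We take $B=\xi v_0$.

In the non-negative case write $p_w=v_0u_0^T$ with positive vectors $v_0,u_0$. By \eqref{eq:mult}, $\ip{u_0}{gv_0}=\varrho(g)$ on $\Gamma$. So $\ip{u_0}R$ is the scalar perpetuity generated by $(\varrho(A),\xi)$, and with the gauge $|\ip{u_0}\cdot|$ we are reduced to $d=1$. In the strongly irreducible case $A$ is a similarity of an adapted norm, as we have just seen. Thus we may assume that $|Av|=a|v|$ for all $v$, where $a=\varrho(A)$. We take $\varphi=|\cdot|$ and $|v_0|=1$.

Let $m(z)=\E a^z$. Since (C) fails, $a^{ib}$ converges in probability to a constant of modulus one along a sequence $b\to\infty$. Passing to multiples and diagonalizing, we find $b_n\to\infty$ with $a^{ib_n}\to1$ in probability. Then $m(z+ib_n)\to m(z)$ uniformly near $\a$. By Hurwitz's theorem there are $z_n$ with
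\[
m(z_n)=1,\qquad z_n-ib_n\to\a.
\]

Put $\Phi_z(x)=\E[|Ax+v_0|^z-|Ax|^z]$ and $\g=\min\{1,\a\}/4$. For $p$ near $\a$, \eqref{eq:adm} gives
\begin{equation}\label{eq:Phi}
|\Phi_z(x)-\Phi_z(x')|\leq C_z\min\{1,|x-x'|^\g\}(1+|x|+|x'|)^{p-\g},\qquad\Phi_z(0)=1,
\end{equation}
with $C_z$ locally bounded. So $\E\Phi_z(R)$ is holomorphic in a strip around $p=\a$, and for $p<\a$,
\[
(1-m(z))\,\E|R|^z=q\,\E\Phi_z(R).
\]
If \eqref{eq:main} held, $\E|R|^z$ would extend holomorphically to $0<p<\a+\delta$, $z\neq\a$. Then $\E\Phi_{z_n}(R)=0$ for all large $n$. It is therefore enough to show that, for fixed $z$ in the strip, $\E\Phi_z(R)$ vanishes for only finitely many $q\in[0,1]$.

Let $R^{(j)}$ be the sum of the first $j$ terms of $R=\sum_{n\geq0}\xi_{n+1}A_1\cdots A_nv_0$. All these sums are bounded by $\sum_na_1\cdots a_n$, which has all moments of order less than $\a$. By \eqref{eq:Phi} and H\"older's inequality, for all values of $\xi_1,\dots,\xi_{j+1}$,
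\[
\big|\E[\Phi_z(R^{(j+1)})-\Phi_z(R^{(j)})\mid\xi_1,\dots,\xi_{j+1}]\big|\leq C\theta^j.
\]
The unconditional expectation is thus a polynomial in $q$, bounded for complex $q$ by $C\theta^j(|q|+|1-q|)^{j+1}$. Summing over $j$, we see that $q\mapsto\E\Phi_z(R)$ is holomorphic in an ellipse containing $[0,1]$. It equals $1$ at $q=0$, so it has finitely many zeros in $[0,1]$. Hence \eqref{eq:main} fails for all but countably many $q$.
\end{proof}

\section{Proof of Theorem \ref{gap}}\label{sec:proof}
The plan is as follows. At frequency $b$, the points where an iterate of $P_{\a+ib}$ shows no cancellation form clusters of diameter at most $1/b$, separated by much larger distances. A trajectory on the sphere which almost always stays in these clusters can be reconstructed backwards with very few choices. Its starting point then lies in a set of small measure. Hence most trajectories meet cancellation at a positive fraction of times.

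\subsection{The change of measure}
Let $0<\g\leq\min\{1,\a,\eta\}/4$, and let $e,\nu^*$ be as in Section \ref{sec:irr}. Put
\[
q(g,x)=\frac{e(gx)}{e(x)},\qquad Q_bf(x)=\E\big[q(A,x)|Ax|^{ib}f(A\cdot x)\big],\qquad Q=Q_0.
\]
Then $P_{\a+ib}(ef)=eQ_bf$ and $e^{\pm1}\in C^\g(\Sp)$, so we may work with $Q_b$. Let $\P_x$ have density $q(\Pi_n,x)$ on $\sigma(A_1,\dots,A_n)$. Under $\P_x$ the sequence $x_j=\Pi_j\cdot x$ is a Markov chain with kernel $Q$. Given the past, $A_{j+1}$ has density $q(\cdot,x_j)\leq C\|\cdot\|^\a$ with respect to the law of $A$.

We use two known results, both valid under the assumptions of the theorem. By \cite[Theorem A]{GL}, there is a symmetric probability measure $\pi$ on $\Sp$ such that, for small $\g$ and even $f$,
\begin{equation}\label{eq:GL}
\|Q^nf-\pi(f)\|_\infty\leq C\theta^n\|f\|_\g.
\end{equation}
By the H\"older regularity theorem of \cite{XGL}, there is $\beta>0$ such that
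\begin{equation}\label{eq:XGL}
\pi\{x:|\ip xy|\leq s\}\leq Cs^\beta,\qquad y\in\Sp,\ s>0.
\end{equation}
Applied to $A^T$, the same theorem shows that $\nu^*$ gives no mass to hyperplanes.

Let $\kappa(g)=\|\wedge^2g\|/\|g\|^2\leq1$. Lemma \ref{pressure} with $\omega(g)=\|\wedge^2g\|^{1/2}$, followed by H\"older's inequality, gives for each $s>0$
\begin{equation}\label{eq:kappa}
\E\|\Pi_n\|^\a\kappa(\Pi_n)^s\leq C\theta^n,
\end{equation}
with $\theta$ depending on $s$. On $\Sp$ we use the projective distance $\ds(x,x')=\min|x\pm x'|$. It satisfies
\begin{equation}\label{eq:dist}
\ds(g\cdot x,g\cdot x')\leq\min\Big\{2N(g),\frac{\sqrt2\,\kappa(g)\|g\|^2}{|gx||gx'|}\Big\}\,\ds(x,x').
\end{equation}
Write $q=q(\Pi_n,x)$ and $q'=q(\Pi_n,x')$. Uniformly in $n$,
\begin{equation}\label{eq:couple}
\E|q-q'|\leq C\,\ds(x,x')^{2\g},\qquad\E\big[\min\{q,q'\}\,\ds(x_n,x'_n)^{2\g}\big]\leq C\theta^n\,\ds(x,x')^{2\g}.
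\end{equation}
The first bound comes from the H\"older continuity of $e$. The second follows from \eqref{eq:kappa} and \eqref{eq:dist}, because $\min\{q,q'\}\leq C\min\{|\Pi_nx|,|\Pi_nx'|\}^\a$ and $4\g\leq\a$.

\subsection{Oscillation at the scale $1/b$}
\begin{lemma}\label{osc}
For every $K>1$ there is $c_K>0$ such that, for all sufficiently large $\ell$ and $b$,
\[
\Big|\E_x\Big(\frac{|\Pi_\ell x'|}{|\Pi_\ell x|}\Big)^{ib}\Big|\leq1-c_K\qquad\mbox{if }x,x'\in\Sp,\quad \frac1b\leq|x-x'|\leq\frac Kb.
\]
\end{lemma}

\begin{proof}
Put $v=b(x'-x)$. For large $b$ the pair $(x,v)$ lies in the compact set given by $1\leq|v|\leq K$ and $|\ip xv|\leq1/2$. The function
\[
J(x,v)=\frac1{e(x)}\int|\ip xy|^\a\exp\Big(i\frac{\ip vy}{\ip xy}\Big)\nu^*(\dd y)
\]
is continuous on that set. Its modulus is less than $1$ there, since otherwise $\nu^*$ would be carried by countably many hyperplanes. So $|J|\leq1-2c_K$ for some $c_K>0$.

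Write $g=\Pi_\ell$, and give $(g,y)$ the probability law with density $|\ip{gx}y|^\a/e(x)$ with respect to $\P\otimes\nu^*$. The law of $g$ is then the same as under $\P_x$. By \eqref{eq:nustar}, the mean of $\exp(i\ip{gv}y/\ip{gx}y)$ is exactly $J(x,v)$. Let $0<s<1$. By \eqref{eq:kappa}, outside an event of probability $Cs^\a+Cs^{-3}\theta^\ell$ we have
\[
|gx|\geq|\ip{gx}y|\geq s\|g\|,\qquad\kappa(g)\leq s^3.
\]
In that case, for $b\geq2K/s$,
\[
b\log\frac{|gx'|}{|gx|}=\frac{\ip{gv}{gx}}{|gx|^2}+O\Big(\frac{K^2}{s^2b}\Big)
\]
and
\[
\Big|\frac{\ip{gv}{gx}}{|gx|^2}-\frac{\ip{gv}y}{\ip{gx}y}\Big|=\frac{|\ip{gv\wedge gx}{gx\wedge y}|}{|gx|^2\,|\ip{gx}y|}\leq Ks.
\]
Choose $s$ small and then $\ell,b$ large. The expectation in the lemma is then within $c_K$ of $J(x,v)$.
\end{proof}

\subsection{Majorants}
The operator $Q_b$ preserves parity, so we consider only functions $f$ which are even or odd. Let $\Delta f(x,x')=|f(x)-f(x')|$ if $\ip x{x'}\geq0$, and $\Delta f(x,x')=|f(x)-f(-x')|$ otherwise. With $\bar b=\max\{1,|b|\}$ put
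\[
[f]=\sup\frac{\Delta f(x,x')}{\ds(x,x')^\g},\qquad\|f\|_{(b)}=\max\{\|f\|_\infty,\bar b^{-\g}[f]\}.
\]
Note that $\|f\|_\infty+[f]\asymp\|f\|_\g$. For a bounded even Borel function $H$, write $f\prec_DH$ if, for all $x,x'$,
\[
|f(x)|^2\leq H(x),\qquad\Delta f(x,x')^2\leq D\,(\bar b\,\ds(x,x'))^{2\g}\,(H(x)+H(x')).
\]
No continuity is required of $H$.

\begin{lemma}\label{twopoint}
There are constants $C_n$, independent of $b$, such that $f\prec_DH$ implies $Q_b^nf\prec_{D'}Q^nH$ with $D'=C_n+C\theta^nD$.
\end{lemma}

\begin{proof}
The bound $|Q_b^nf|^2\leq Q^nH$ is Jensen's inequality. For the other one we may assume $r:=|x-x'|=\ds(x,x')$. Put
\[
u=|\Pi_nx|^{ib}f(x_n),\qquad u'=|\Pi_nx'|^{ib}f(x_n'),\qquad S=Q^nH(x)+Q^nH(x').
\]
Then
\[
|Q_b^nf(x)-Q_b^nf(x')|\leq\E(q-q')_+|u|+\E(q'-q)_+|u'|+\E\min\{q,q'\}|u-u'|.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:couple}, the first two terms are at most $Cr^\g S^{1/2}$. We claim that
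\[
|u-u'|\leq4(\bar bN(\Pi_n)r)^\g|u|+\Delta f(x_n,x_n').
\]
If $N(\Pi_n)r\leq1/2$, this holds because $\ip{x_n}{x_n'}>0$ and $|\log(|\Pi_nx'|/|\Pi_nx|)|\leq2N(\Pi_n)r$. Otherwise it follows from $|u'|\leq|u|+\Delta f(x_n,x'_n)$.

By (A-2) and Cauchy--Schwarz, the first summand contributes at most $(\bar br)^\g S^{1/2}$ times a constant depending on $n$. For the second, Cauchy--Schwarz and \eqref{eq:couple} give
\begin{equation}\label{eq:Delta}
\E\min\{q,q'\}\Delta f(x_n,x_n')\leq(C\theta^nD)^{1/2}(\bar br)^\g S^{1/2}.
\end{equation}
Adding these bounds and squaring proves the lemma.
\end{proof}

Fix $\ell_0$ for which the factor $C\theta^{\ell_0}$ in the lemma is at most $1/4$. Taking $H=\|f\|_\infty^2$ and iterating in steps of length $\ell_0$, we get, uniformly in $b$,
\begin{equation}\label{eq:LY}
\|Q_b^nf\|_{(b)}\leq C\|f\|_\infty+C\theta^n\|f\|_{(b)}.
\end{equation}
By Hennion's theorem \cite{Hen}, this proves the assertion on the essential spectral radius.

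From now on $b$ is large and positive; negative $b$ follows by conjugation. Fix $f$ with $\|f\|_{(b)}\leq1$ and put $f_n=Q_b^nf$. Let $\ell\geq\ell_0$ and $0<\eps\leq1/2$ be parameters. For $n<\ell$ put $H_n=1$ and $Z_n=\Sp$. For $n\geq\ell$ define
\[
Z_n=\{|f_n|^2>(1-\eps)Q^\ell H_{n-\ell}\},\qquad
H_n=\begin{cases}QH_{n-1}&\mbox{on }Z_n,\\ (1-\eps)Q^\ell H_{n-\ell}&\mbox{off }Z_n.\end{cases}
\]
By induction, $H_n$ is even and $|f_n|^2\leq H_n$.

For a finite set $T$ of integers, let $\cov(T)$ be the least number of blocks of $\ell$ consecutive integers needed to cover $T$. Then
\begin{equation}\label{eq:path}
H_n(x)=\E_x(1-\eps)^{\cov(T_n)},\qquad T_n=\{0\leq j\leq n:x_j\notin Z_{n-j}\}.
\end{equation}
Indeed, if $0\in T_n$, then $\cov(T_n)=1+\cov(T_n\cap[\ell,\infty))$. So by the Markov property the right-hand side satisfies the recursion that defines $H_n$.

In all cases $\cov(T_n)\leq1+\cov(T_n\cap[\ell_0,\infty))$. Hence $Q^{\ell_0}H_{n-\ell_0}\leq2H_n$ for $n\geq\ell_0$. By Lemma \ref{twopoint}, $f_{n-\ell_0}\prec_DH_{n-\ell_0}$ therefore implies $f_n\prec_{D'}H_n$ with $D'=2C_{\ell_0}+D/2$. For $n<\ell_0$ we apply the lemma directly to $f\prec_11$. By induction,
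\begin{equation}\label{eq:cone}
f_n\prec_{D_0}H_n,\qquad n\geq0,
\end{equation}
with $D_0$ independent of $\ell,\eps,b$ and $f$.

\begin{lemma}\label{cluster}
For every $K>1$ one can choose $\ell,\eps$ and $b_0$, independently of $f$, so that for $b\geq b_0$ and $n\geq\ell$ no two points $x,x'\in Z_n$ satisfy $1/b\leq\ds(x,x')\leq K/b$.
\end{lemma}

\begin{proof}
Suppose that $x,x'$ are such points. By symmetry we may assume that $|x-x'|=\ds(x,x')$ and that $S:=Q^\ell H_{n-\ell}(x)\geq Q^\ell H_{n-\ell}(x')$. Define $q,q',u,u'$ as in the previous proof, for $\ell$ steps and the function $f_{n-\ell}$. Since $\E qu=f_n(x)$ and $x\in Z_n$,
\[
\E\,q|u-f_n(x)|^2=\E\,q|u|^2-|f_n(x)|^2\leq\eps S.
\]
Likewise $\E\,q'|u'-f_n(x')|^2\leq\eps S$. Put
\[
\zeta=\Big(\frac{|\Pi_\ell x'|}{|\Pi_\ell x|}\Big)^{ib},\qquad\tilde q=\min\{q,q'\}\Ind_{N(\Pi_\ell)\leq b/(2K)}.
\]
Where $\tilde q>0$ we have $|\zeta u-u'|=\Delta f_{n-\ell}(x_\ell,x_\ell')$. The triangle inequality, \eqref{eq:Delta} and \eqref{eq:cone} give
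\[
\E\,\tilde q\,|\zeta f_n(x)-f_n(x')|\leq C(\eps^{1/2}+\theta^\ell K^\g)S^{1/2}.
\]
We have $|f_n(x)|^2>S/2$ and $|f_n(x')|^2\leq S$. So the number $w=f_n(x')/f_n(x)$ satisfies $|w|\leq\sqrt2$ and
\[
\E\,\tilde q\,|\zeta-w|\leq C(\eps^{1/2}+\theta^\ell K^\g).
\]
Choose $\ell$ large enough for Lemma \ref{osc}, and $\ell,\eps$ so that the right-hand side is at most $c_K/6$. For this $\ell$, \eqref{eq:couple} and (A-2) show that $\E(q-\tilde q)\to0$ as $b\to\infty$, uniformly in $x,x'$. Thus $\E_x|\zeta-w|\leq c_K/3$ for large $b$. As $|\zeta|=1$, this implies $|\E_x\zeta|\geq1-2c_K/3$, contrary to Lemma \ref{osc}.
\end{proof}

\subsection{Counting trajectories}
\begin{lemma}\label{count}
There are $C_1,c>0$ and a choice of $\ell,\eps$, all independent of $b$ and $f$, such that $\pi(H_{m+\ell})\leq Cb^{-c}$ for large $b$, where $m=\lceil C_1\log b\rceil$.
\end{lemma}

\begin{proof}
We first discard two unlikely events. Let $\xi(g)$ be a unit vector along a longest axis of the ellipsoid $g\Sp$. Then $\ds(g\cdot x,\xi(g))\leq\sqrt2\,\kappa(g)\|g\|/|gx|$. By \eqref{eq:kappa}, the event $E_1=\{\ds(x_m,\xi(\Pi_m))>1/(2b)\}$ satisfies
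\[
\P_x(E_1)\leq Cb^\a\,\E\|\Pi_m\|^\a\kappa(\Pi_m)^\a\leq Cb^\a\theta^m.
\]
Fix $C_1$ so that this is at most $C/b$.

Diameters below refer to $\ds$. There is $C_2\geq1$ such that a set of diameter at most $2N(g)/b$ is a union of at most $(C_2N(g))^d$ sets of diameter at most $1/b$. Let
\[
\Lambda=\prod_{j\leq m:\ 2N(A_j)>K}(C_2N(A_j))^d,\qquad E_2=\{\Lambda>b^{\beta/4}\}.
\]
Conditioning successively, we get
\[
\E_x\Lambda^{\eta/d}\leq\Big(1+C\,\E\big[\|A\|^\a N(A)^\eta\Ind_{2N(A)>K}\big]\Big)^m.
\]
By (A-2) we can fix $K$ so large that this is at most $b^{\beta\eta/(8d)}$ for large $b$. Then $\P_x(E_2)\leq b^{-\beta\eta/(8d)}$. Take $\ell,\eps$ from Lemma \ref{cluster} for this $K$, and put $n=m+\ell$. Finally, by the entropy bound for binomial coefficients, fix $\eps_1>0$ so small that
\begin{equation}\label{eq:entropy}
\sum_{T\subset\{0,\dots,m-1\},\ |T|\leq\eps_1m}(C_2K)^{d|T|}\leq b^{\beta/4}.
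\end{equation}

Now fix matrices $A_1,\dots,A_m$ outside $E_2$, and a set $T$ as in \eqref{eq:entropy}. Let $Y$ be the set of starting points $x$ for which $E_1$ does not occur and $T_n\cap[0,m-1]=T$. We cover the sets $Y_j=\Pi_j\cdot Y$, going backwards from $j=m$.

The set $Y_m$ has diameter at most $1/b$. Suppose that $Y_{j+1}$ is a union of pieces of diameter at most $1/b$. By \eqref{eq:dist}, their preimages under $A_{j+1}$ have diameter at most $2N(A_{j+1})/b$, and their union is $Y_j$. There are three cases.
\begin{itemize}
\item If $j\notin T$ and $2N(A_{j+1})\leq K$, each preimage lies in $Z_{n-j}$ and has diameter at most $K/b$. By Lemma \ref{cluster} its diameter is at most $1/b$, so no subdivision is needed.
\item If $j\in T$ and $2N(A_{j+1})\leq K$, we divide each preimage into at most $(C_2K)^d$ pieces.
\item If $2N(A_{j+1})>K$, we divide each preimage into at most $(C_2N(A_{j+1}))^d$ pieces.
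\end{itemize}
Thus $Y$ is a union of at most $(C_2K)^{d|T|}\Lambda$ sets of diameter at most $1/b$. Summing over $T$ gives at most $b^{\beta/2}$ sets. Since $d\geq2$, each of them lies within $1/b$ of a hyperplane. By \eqref{eq:XGL} their union has $\pi$-measure at most $Cb^{-\beta/2}$.

We have $q(\Pi_m,x)\leq C\|\Pi_m\|^\a$ and $\E\|\Pi_m\|^\a\leq C$. Integrating first in $x$ and then over the matrices, we obtain
\[
\int\P_x(|T_n|\leq\eps_1m)\,\pi(\dd x)\leq Cb^{-1}+b^{-\beta\eta/(8d)}+Cb^{-\beta/2}.
\]
On the complementary event $\cov(T_n)\geq\eps_1m/\ell$. The lemma follows from \eqref{eq:path}.
\end{proof}

\subsection{End of the proof}
Let $n=m+\ell$. By Lemma \ref{count}, $\pi(|f_n|)\leq Cb^{-c/2}$. By \eqref{eq:LY}, the even function $|f_n|$ has H\"older norm at most $Cb^\g$. Take $m'=\lceil C_3\log b\rceil$ with $C_3$ large. Then \eqref{eq:GL} gives
\[
\|f_{n+m'}\|_\infty\leq\|Q^{m'}|f_n|\|_\infty\leq Cb^{-c/2},
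\]
and \eqref{eq:LY} gives $\|f_{n+2m'}\|_{(b)}\leq Cb^{-c/2}$. So there is $0<c'\leq1/2$ such that, for large $b$,
\[
\|Q_b^{n_b}\|_{(b)}\leq b^{-c'},\qquad\mbox{where }n_b=n+2m'\leq C\log b.
\]
All powers of $Q_b$ are uniformly bounded in this norm by \eqref{eq:LY}. Hence
\[
\|Q_b^j\|_{(b)}\leq Cb^{-c'\lfloor j/n_b\rfloor}\leq Cb^{c'}\theta^j,
\]
with $\theta<1$ independent of $b$. Returning to the H\"older norm, we have
\begin{equation}\label{eq:line}
\|P_{\a+ib}^j\|_{C^\g(\Sp)}\leq C|b|\,\theta^j,\qquad j\geq0,\quad|b|\geq b_0.
\end{equation}

It remains to pass from the line to a strip. Let $|b|\geq b_0+1$, and consider the left and right halves of the disc with centre $\a+ib$ and radius $\min\{1,\a,\eta\}/2$. The function $\log\|P_z^j\|$ is subharmonic there. On the vertical diameter we have \eqref{eq:line}. On the arcs, \eqref{eq:trivial} gives $\|P^j_z\|\leq C|b|M^j$ for a constant $M\geq1$. Let $\vartheta(s)$ be the harmonic measure of the diameter seen from $\a+s+ib$. Then
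\[
\|P_{\a+s+ib}^j\|_{C^\g(\Sp)}\leq C|b|\,\big(\theta^{\vartheta(s)}M^{1-\vartheta(s)}\big)^j.
\]
The number $\vartheta(s)$ does not depend on $b$ and tends to $1$ as $s\to0$. This proves Theorem \ref{gap}. \qed

\end{document}
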